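\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The spectral index of Fermi acceleration at relativistic shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fast particle whose direction diffuses isotropically on both sides of a shock gains energy at each round trip. We prove that, for all fluid speeds, this model has a unique spectral index $s$, and that the total gain has an exact power tail of exponent $s-3$. For an ultra-relativistic shock we prove that $38/9<s<4.24$, and for a slow shock we obtain the first relativistic correction to $s$. In particular, the formula of Keshet and Waxman, which predicts the value $38/9$, is exact in neither regime.
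\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the results}
Consider a plane shock at rest at $z=0$. The fluid arrives from $z<0$ (upstream) with speed $\beta_u$ and leaves through $z>0$ (downstream) with speed $\beta_d$, where $0<\beta_d<\beta_u<1$. A test particle moves at the speed of light, which is $1$. In the rest frame of the fluid $i\in\{u,d\}$, its momentum has constant modulus $p_i$ and its direction is a Brownian motion on the sphere. Let $\mu_i$ be the cosine of the angle between this direction and the flow. After rescaling $z$, a stationary density satisfies
\begin{equation}\label{eq:transport}
(\beta_i+\mu_i)\,\partial_z f=\partial_{\mu_i}\big((1-\mu_i^2)\,\partial_{\mu_i}f\big),
\end{equation}
see \cite{KS1,KGGA}. The problem is to find the exponents $s$ for which there is a positive solution $f=p_i^{-s}g_i(z,\mu_i)$ which is continuous across the shock, vanishes far upstream and stays bounded downstream.

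We use the variable $\mu=\mu_d$ on both sides, and set
$$\beta=\beta_d,\qquad b=\frac{\beta_u-\beta_d}{1-\beta_u\beta_d},\qquad w(\mu)=\frac{1+b}{1-b\mu},\qquad V_b(\mu)=\Big(\frac{1+b}{1-b\mu}\Big)^3(\mu+\beta).$$
By the Lorentz transformation, $\mu_u=(\mu-b)/(1-b\mu)$ and $p_d/p_u$ is proportional to $w$. With $\cL=\partial_\mu(1-\mu^2)\partial_\mu$, and up to constant factors, the problem becomes
$$V_b\,\partial_zg_u=\cL g_u\quad(z<0),\qquad V_0\,\partial_zg_d=\cL g_d\quad(z>0),\qquad g_d=w^sg_u\quad(z=0).$$
This system also makes sense for $\beta_u=b=1$, the ultra-relativistic limit.

The conditions at infinity are expressed as in \cite{KGGA}. Let $I_-=(-1,-\beta)$, $I_+=(-\beta,1)$ and
$$[f,h]_b=\int_{-1}^1V_bfh\,d\mu,\qquad \|f\|_b^2=\int_{-1}^1|V_b|f^2d\mu,\qquad \cE(f,h)=\int_{-1}^1(1-\mu^2)f'h'\,d\mu .$$
We write $\cE(f)=\cE(f,f)$ and $\cH_b=\{f:\cE(f)+\|f\|_b^2<\infty\}$. A \emph{mode} is a non-zero $Q\in\cH_b$ such that $\cE(Q,\cdot)=-\lambda[Q,\cdot]_b$ on $\cH_b$ for some $\lambda>0$; it solves $\cL Q=\lambda V_bQ$. Let $\cN_b$ be the closed span of the modes in $L^2(|V_b|)$, and let $\cN_0^\perp\subset L^2(|V_0|)$ be the orthogonal of $\cN_0$ for $[\cdot,\cdot]_0$. A real number $s$ is a \emph{spectral index} if
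\begin{equation}\label{eq:def}
\text{there is a non-zero } g\geq0 \text{ such that } g\in\cN_b \text{ and } w^sg\in\cN_0^\perp .
\end{equation}

One may also follow a single particle. Up to a time change, its direction $(\mu_t)$ is the diffusion with generator $\cL$, and its velocity is $V_b(\mu_t)$ upstream and $V_0(\mu_t)$ downstream. An upstream excursion which starts in the direction $x\in I_-$ and ends in the direction $y\in I_+$ multiplies $p_d$ by $w(y)/w(x)>1$. Let $\cG$ be the product of all these factors.

\begin{theorem}\label{theo:A}
Let $0<\beta_d<\beta_u\leq1$. There is exactly one spectral index $s=s(\beta_u,\beta_d)$. It is larger than $3$ and is continuous in $\beta_u\in(\beta_d,1]$. If the particle starts at the shock with a direction of law $|V_0|\varphi\,d\mu$, where $\varphi\in L^2(I_-,|V_0|)$, then for some $c>0$,
$$\Pb(\cG>x)\sim c\,x^{3-s},\qquad x\to+\infty.$$
\end{theorem}

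For non-relativistic shocks, the classical prediction is $s=3\beta_u/(\beta_u-\beta_d)$, see \cite{Bell,BO}. Relativistic shocks have been studied by truncated expansions in modes \cite{KS1,HD,KGGA}, by simulation \cite{BeOs,AGKG}, by finite differences \cite{NK}, and through an integral equation for the return probabilities \cite{Vie,BV}. These computations come without proved error bounds, and Lavi, Arad, Nagar and Keshet \cite{LANK} record that the problem has not been solved rigorously.

The main case is $(\beta_u,\beta_d)=(1,1/3)$, which describes every unmagnetized ultra-relativistic shock and is used to model gamma-ray burst afterglows. There, Kirk, Guthmann, Gallant and Achterberg \cite{KGGA} found numerically $s=4.23\pm0.01$. Keshet and Waxman \cite{KW} then proposed the general formula
\begin{equation}\label{eq:KW}
s_{\rm KW}=\frac{3\beta_u-2\beta_u\beta_d^2+\beta_d^3}{\beta_u-\beta_d},
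\end{equation}
whose value $s_{\rm KW}(1,1/3)=38/9=4.222\ldots$ lies in this window. Their derivation keeps the first order of an expansion, and they leave open whether this is sufficient. Our second result confirms the window of \cite{KGGA} and excludes $38/9$.

\begin{theorem}\label{theo:B}
The ultra-relativistic index satisfies
$$\frac{38}{9}<s\Big(1,\frac13\Big)<4.24 .$$
\end{theorem}

The idea behind Theorem \ref{theo:A} is to observe the particle only when it crosses the shock, and to identify $s-3$ as the first pole of the Mellin transform of $\cG$. The difficulty comes from the crossings at the grazing direction $\mu=-\beta$, see Section \ref{sec:2}. To locate the pole, we start from the observation of \cite{KGGA} that one mode on each side already gives a good approximation. We show that its error is bounded by the \emph{product} of an upstream and a downstream residual, see Section \ref{sec:3}. The same bound applies to slow shocks.

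\begin{theorem}\label{theo:C}
As $\beta_d\to0$ with $\beta_u/\beta_d>1$ fixed,
$$s(\beta_u,\beta_d)=\frac{3\beta_u}{\beta_u-\beta_d}\Big(1-\frac{\beta_d(\beta_u+\beta_d)}{5}+O(\beta_d^3)\Big).$$
\end{theorem}

\begin{corollary}\label{cor:D}
We have $s>s_{\rm KW}$ when $\beta_d=1/3$ and $\beta_u$ is close enough to $1$. For every ratio $\beta_u/\beta_d>1$, we have $s<s_{\rm KW}$ when $\beta_d$ is small enough.
\end{corollary}

\begin{remark}
We do not obtain a closed formula for $s$. The coefficient in Theorem \ref{theo:C} can be found by a formal expansion in modes and may be known in that form; what we claim is its proof. The proof of Theorem \ref{theo:B} uses the values of finitely many explicit integrals, which are collected in Section \ref{sec:num}.
\end{remark}

\subsection{The first mode}
The following facts will be used throughout.

\begin{lemma}\label{lem:first}
Let $b\in[0,1]$. The modes are bounded. The smallest $\lambda$ is simple, and its mode may be chosen positive and strictly decreasing. For $b=1$, the modes are the multiples of
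$$e^{-(2m+1)Y}L_m\big((4m+2)Y\big),\qquad m\geq0,\qquad Y=\frac{1+\beta}{1-\beta}\cdot\frac{1+\mu}{1-\mu},$$
where $L_m$ is the Laguerre polynomial.
\end{lemma}

\begin{proof}
For $b=1$, the equation reads $(YQ')'=k^2(Y-1)Q$ with $k>0$, and the eigenvalues of $-\partial_YY\partial_Y+k^2Y$ are $(2m+1)k$, with eigenfunctions $e^{-kY}L_m(2kY)$. Hence $k=2m+1$, as found in \cite{KS2}. For $b<1$, the modes are smooth on $[-1,1]$. The lowest eigenvalue of $-\cL+\lambda V_b$ is concave in $\lambda$, vanishes at $0$ with slope $\frac12\int V_b>0$, and tends to $-\infty$. It therefore has a unique positive zero, whose ground state $Q>0$ is the first mode. Since $\int V_bQ=0$ and $V_b$ changes sign once, $(1-\mu^2)Q'=\lambda\int_{-1}^\mu V_bQ<0$.
\end{proof}

We denote by $U$ the first upstream mode and by $Q$ the first downstream mode ($b=0$), with positive normalizations to be chosen later.

\section{Proof of Theorem \ref{theo:A}}\label{sec:2}

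We proceed as follows:
\begin{enumerate}
\item in Section \ref{sec:ret}, we identify $\cN_b$ with the graph of a return operator;
\item in Sections \ref{sec:wei} and \ref{sec:cyc}, we show that the operator of a full cycle has essential spectral radius less than $1$, which gives existence and uniqueness;
\item in Section \ref{sec:end}, we deduce the tail of $\cG$ and the continuity of $s$.
\end{enumerate}
In this section, constants may depend on $\beta$ but not on $b\in[0,1]$. We write $f_\pm=f\mathbf 1_{I_\pm}$, and $|f|_2$ for the norm of $L^2(d\mu)$.

\subsection{The return operators}\label{sec:ret}
Since $\int V_0>0$, Poincar\'e's inequality gives $[f,f]_0\geq c|f|_2^2-C\cE(f)$. Moreover $V_b\geq w(-\beta)^3V_0$, and $1\leq w\leq2$ on $I_-$. Hence, for some $M>0$,
\begin{equation}\label{eq:poinc}
|f|_2^2+\|f\|_b^2+\cE(f)\leq C\big([f,f]_b+M\cE(f)\big).
\end{equation}
We take $[\cdot,\cdot]_b+M\cE$ as the scalar product of $\cH_b$. This space embeds compactly in $L^2(d\mu)$, so $[\cdot,\cdot]_b$ is the sum of a non-negative form and a compact form. Its negative spectral subspace is thus spanned by eigenvectors, which are exactly the modes $Q_j$. We normalize them by $[Q_i,Q_j]_b=-\delta_{ij}$, so that $\cE(Q_j)=\lambda_j$. The spectral theorem gives, for $f\in\cH_b$,
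\begin{equation}\label{eq:neg}
-[f,f]_b\leq\sum_j[f,Q_j]_b^2.
\end{equation}
For a finite sum $h=\sum h_jQ_j$ and $z\leq0$, set $h(z)=\sum h_je^{\lambda_jz}Q_j$. Then $V_b\partial_zh=\cL h$, and for every Lipschitz function $\chi$,
\begin{equation}\label{eq:energy}
-[\chi h,\chi h]_b=2\int_{-\infty}^0\Big(\cE(\chi h(z))-\int_{-1}^1(1-\mu^2)\chi'^2h(z)^2d\mu\Big)dz.
\end{equation}
Taking $\chi=1$ and using \eqref{eq:poinc}, we obtain
\begin{equation}\label{eq:Gamma}
\Gamma(h):=\int_{-\infty}^0|h(z)|_2^2\,dz\leq 2C\int_{-\infty}^0\cE(h(z))\,dz=-C[h,h]_b .
\end{equation}
Finally, let $X_t=\int_0^tV_b(\mu_v)dv$ and $\tau=\inf\{t>0:X_t=0\}$, and define
$$R_b\varphi(y)=\E_y[\varphi(\mu_\tau);\,\tau<\infty],\qquad y\in I_+.$$

\begin{lemma}\label{lem:ret}
\begin{enumerate}
\item We have $\|h\|_b^2\leq-C[h,h]_b$ on $\cN_b$, and \eqref{eq:neg} holds on $L^2(|V_b|)$.
\item $R_b$ is a contraction from $L^2(I_-,|V_b|)$ to $L^2(I_+,V_b)$ with an a.e.\ positive kernel. Its adjoint is $R_b^*\psi(x)=\E_x[\psi(\mu_\tau)]$, and $R_b^*1=1$.
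\item $\cN_b=\{h:h_+=R_bh_-\}$. In particular, $\int V_bh=0$ for $h\in\cN_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the reflection method of Baouendi and Grisvard \cite{BG} and Beals \cite{Bea}. In the variable $y=\mu+\beta$, let $Sf=f$ for $y<0$ and
$$Sf(y)=\tfrac13\,\eta(y)\big(8f(-2y)-5f(-y)\big),\qquad y>0,$$
where $\eta$ is smooth, equals $1$ near $0$ and vanishes for $y\geq(1-\beta)/3$. Then $Sf$ is continuous at $0$ when $f$ is. The adjoint of $S$ in $L^2(|V_b|)$ takes values in the functions supported in $I_-$, and $S^*f(0-)=(1+\frac23-\frac53)f(0)=0$. Hence $S^*S$ is bounded on $\cH_b$, uniformly in $b$. For a finite sum of modes,
$$\frac{d}{dz}\|Sh(z)\|_b^2=-2[S^*Sh,\partial_zh]_b=2\cE(S^*Sh,h)\leq C\cE(h(z)),$$
by \eqref{eq:poinc}. Integrating, $\|h_+\|_b^2\leq\|h_-\|_b^2\leq\|Sh\|_b^2\leq-C[h,h]_b$. Thus $(Q_j)$ is a Riesz basis of $\cN_b$, and \eqref{eq:neg} and \eqref{eq:Gamma} extend by density.

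(2) Near $\mu=-\beta$, a smooth change of variable, a time change and Girsanov's theorem turn $(\mu,X)$ into a Brownian motion and its integral. The latter pair does not hit points \cite{McK}, so $\mu_\tau\neq-\beta$ a.s. By the ergodic theorem $X_t\to+\infty$, so $\tau<\infty$ when $\mu_0\in I_-$.

Now start $(X,\mu)$ from the Lebesgue measure. The process is stationary, and is invariant under $(X_t,\mu_t)\mapsto(-X_{-t},\mu_{-t})$. It crosses $\{X=0\}$ with a direction in $d\mu$ at rate $|V_b|d\mu$. The reversal exchanges the negative and the finite positive excursions, hence
$$|V_b(x)|\,dx\;\Pb_x(\mu_\tau\in dy)=V_b(y)\,dy\;\Pb_y(\mu_\tau\in dx,\tau<\infty),\qquad x\in I_-,\ y\in I_+ .$$
This identifies $R_b^*$, and shows by Jensen's inequality that $R_b$ is a contraction.

For $A\subset I_-$, the probability of leaving $\{X>0\}$ with a direction in $A$ is a continuous function of the starting point in the open half-strip, by H\"ormander's theorem. By the support theorem, every open subset of the half-strip is visited before $\tau$ with positive probability. So $R_b\mathbf 1_A$ is either identically zero or everywhere positive. As $\int V_bR_b\mathbf 1_A=\int_A|V_b|$, each measure $R_b(y,\cdot)$ is equivalent to the Lebesgue measure.

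(3) The process $Q_j(\mu_t)e^{-\lambda_jX_t}$ is a bounded martingale up to $\tau$ when $\mu_0\in I_+$. Hence $\cN_b$ is contained in the graph of $R_b$, and $\{h_-:h\in\cN_b\}$ is closed. If $f$ is supported in $I_-$ and orthogonal to this space, then $\|f\|_b^2\leq0$ by \eqref{eq:neg}. So $\cN_b$ is the whole graph.
\end{proof}

\subsection{A weighted estimate}\label{sec:wei}

\begin{lemma}\label{lem:wei}
\begin{enumerate}
\item For $p$ in a bounded subset of $[0,\infty)$, there are $\theta<1$ and $C$ such that
$$J_p(h):=\int_{I_+}V_bw^ph^2\leq\theta\int_{I_-}|V_b|w^ph^2+C\,\Gamma(h),\qquad h\in\cN_b.$$
\item If $h_n\in\cN_{b_n}$, $\|h_n\|_{b_n}\leq C$ and $V_{b_n}h_n\to0$ weakly in $L^2(d\mu)$, then $\Gamma(h_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider finite sums. Apply \eqref{eq:energy} with $\chi^2=\min(w,m)^p-\frac12$. Since $w'\leq w^2$ and $(1-\mu)w\leq2$, we have $(1-\mu^2)\chi'^2\leq Cw^{p+1}\leq C(1+(V_b)_+w^{p-2})$. Letting $m\to\infty$,
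$$J_p(h)\leq\int_{I_-}|V_b|w^ph^2+\frac12[h,h]_b+C\int_{-\infty}^0\big(|h(z)|_2^2+J_{p-2}(h(z))\big)dz.$$
By Lemma \ref{lem:ret}(1), the first two terms are at most $\theta\int_{I_-}|V_b|w^ph^2$. Suppose that $J_{p-2}(h)\leq C\|h_-\|_b^2$ on $\cN_b$, which is true for $p\leq2$. Then $J_{p-2}(h(z))\leq C|h(z)|_2^2$, and the claim holds for $p$. By \eqref{eq:Gamma}, it implies $J_p(h)\leq C\|h_-\|_b^2$. We conclude by induction.

(2) Write $h_n=k_n+l_n$, where $k_n$ collects the modes with $\lambda_j\leq\Lambda$. By compactness, $|f|_2^2\leq\varepsilon\cE(f)+C_\varepsilon\|f\|_0^2$, and $\|f\|_0\leq\|f\|_b$. With Lemma \ref{lem:ret}(1), this gives $\Gamma(l_n)\leq C\varepsilon+C_\varepsilon/\Lambda$. Next $\cE(k_n)\leq C\Lambda$, so $(k_n)$ is relatively compact in $L^2(d\mu)$. Therefore $\Gamma(k_n)\leq C|[h_n,k_n]_{b_n}|\to0$. It remains to let $\Lambda\to\infty$ and $\varepsilon\to0$.
\end{proof}

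\subsection{The cycle operator}\label{sec:cyc}
Let $b>0$. For $\zeta\in\mathbb C$, define on $L^2(I_-,|V_0|)$ the operator
$$K_\zeta=w^{-\zeta}R_0^*\,w^{\zeta}R_b .$$
By Lemma \ref{lem:wei}, it is bounded and holomorphic in $\zeta$. Since $\cN_0^\perp=\{f:f_-=R_0^*f_+\}$, condition \eqref{eq:def} means that $K_sg_-=g_-$. This is a form of Vietri's integral equation \cite{Vie}.

Let $\mathrm{Re}\,\zeta=s\geq3$. As $R_0^*$ is a contraction, Lemma \ref{lem:wei}(1) gives
\begin{equation}\label{eq:LY}
\|w^sK_\zeta h_-\|_0^2\leq J_{2s-3}(h)\leq\theta\|w^sh_-\|_0^2+C\,\Gamma(h),\qquad h\in\cN_b .
\end{equation}
The last term tends to $0$ along weakly null sequences, so the essential spectral radius of $K_\zeta$ is at most $\sqrt\theta<1$.

For real $s$, let $r(s)$ be the spectral radius of $K_s$. We use the Perron--Frobenius theorem in the following form \cite[Chapter V]{Sch}: if an operator has an a.e.\ positive kernel and its spectral radius exceeds its essential spectral radius, then the spectral radius is an algebraically simple eigenvalue of the operator and of its adjoint, with a.e.\ positive eigenfunctions. This applies to $K_s$ when $s\geq3$ and $r(s)\geq1$.

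The kernel $k_s$ of $K_s$ is a mixture of the functions $(w(y)/w(x))^s$ with $x\in I_-$ and $y\in I_+$. Hence $r$ is non-decreasing, and log-convex by H\"older's inequality. On a compact interval of $I_-$ we have $k_s\geq c^{s-3}k_3$ for $s\geq3$, with $c>1$. The symmetric kernel $\min(k_3(x,x'),k_3(x',x),1)$ has a positive spectral radius on that interval, so $r(s)\to\infty$ as $s\to\infty$. Finally $r(3)<1$. Otherwise, a positive eigenfunction $\varphi$ would satisfy
$$r(3)\int_{I_-}|V_b|\varphi=\int_{I_+}V_b\,(R_01)\,R_b\varphi<\int_{I_+}V_bR_b\varphi=\int_{I_-}|V_b|\varphi,$$
where the inequality is strict because $\int_{I_+}V_0(1-R_01)=2\beta>0$.

It follows that $r(s)=1$ has a unique root, that this root exceeds $3$, and that it is a spectral index. Conversely, if $s$ is a spectral index then $r(s)\geq1$, and pairing $K_sg_-=g_-$ with the positive eigenfunction of $K_s^*$ gives $r(s)=1$.

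At the index, we have $\int V_bg=0$ and $\int V_b\,w^{s-3}Q\,g=[w^sg,Q]_0=0$. So $w^{s-3}Q$ cannot be strictly increasing, which yields
\begin{equation}\label{eq:apriori}
0<(s-3)\,b\leq2\max|Q'/Q| .
\end{equation}

\subsection{End of the proof}\label{sec:end}
Let $s$ be the index. We decompose according to the number of cycles, which is finite since $r(3)<1$. By the Markov property and Lemma \ref{lem:ret}, for $\mathrm{Re}\,\zeta<s$,
$$\E\big[\cG^{\zeta-3}\big]=\int_{I_+}V_b\,(1-R_01)\,w^{\zeta-3}\,R_b(1-K_\zeta)^{-1}\big(w^{-\zeta}\varphi\big)\,d\mu .$$
Near $s$, the simple eigenvalue $r$ is analytic, and $r'(s)>0$ by log-convexity. Hence the right-hand side has a simple pole at $s$, with principal part $c_0/(s-\zeta)$ and $c_0>0$.

There is no other singularity on the line $\zeta=s+it$. Indeed, by the bound on the essential spectrum, it would produce $\psi\neq0$ with $K_\zeta\psi=\psi$. Then $|\psi|\leq K_s|\psi|$, and the adjoint eigenfunction forces equality. As the kernels are positive, the argument of $w(y)^{it}\psi(x)$ would be a.e.\ constant on $I_+\times I_-$, so $t=0$.

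The Wiener--Ikehara theorem \cite[Chapter III]{Kor} states that a non-decreasing function $A$ satisfies $A(t)\sim c_0e^t$ if $\int e^{-ut}dA(t)-c_0/(u-1)$, defined for $\mathrm{Re}\,u>1$, extends continuously to $\mathrm{Re}\,u\geq1$. We apply it to $A(t)=\E[\cG^{s-2};\cG\leq e^t]$ and integrate by parts:
$$\Pb(\cG>e^t)=\int_{(t,\infty)} e^{-(s-2)v}dA(v)\sim\frac{c_0}{s-3}\,e^{-(s-3)t}.$$

It remains to prove continuity. Let $b_n\to b\in(0,1]$, with indices $s_n$ and solutions $g_n$ normalized by $\|(g_n)_-\|_0=1$. By \eqref{eq:apriori}, we may assume that $s_n\to s'$ and that $(g_n)_-$ converges weakly to $g_-$ for some non-negative $g\in\cN_b$. For $\psi\in C_c(I_+)$, we have $R_{b_n}^*\psi\to R_b^*\psi$ boundedly, because $X$ crosses $0$ with non-zero speed at time $\tau$. With the uniform bounds of Lemma \ref{lem:wei}(1), this implies the weak convergences $V_{b_n}g_n\to V_bg$ in $L^2(d\mu)$ and $w_n^{s_n}g_n\to w^{s'}g$ in $L^2(|V_0|)$. Hence $w^{s'}g\in\cN_0^\perp$. By \eqref{eq:LY}, $\Gamma(g_n)$ is bounded away from $0$, so $g\neq0$ by Lemma \ref{lem:wei}(2). By uniqueness, $s'$ is the index associated with $b$. \qed

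\section{The value of the index}\label{sec:3}

For a real number $s\geq3$, which need not be the index, set
$$F=F_s=w^sU\qquad\text{and}\qquad H=w^{s-3}Q.$$
The one-mode approximation of \cite{KGGA} consists in solving $[F_s,Q]_0=0$. We now bound its error, in the spirit of the Temple--Kato enclosures of eigenvalues \cite{Kat}.

\subsection{A comparison principle}
Let $\cN'$ be the closed span of the upstream modes other than $U$. Define the seminorm $n(f)=(\sum_j[f,Q_j]_0^2)^{1/2}$, the sum being over all the normalized downstream modes.

\begin{proposition}\label{prop:comp}
Assume that $N>0$ satisfies
\begin{equation}\label{eq:N}
[H,h]_b^2\leq-N^2\,[w^sh,w^sh]_0\qquad\text{for all }h\in\cN'.
\end{equation}
\begin{enumerate}
\item If $r(s)=1$, then $|[F,Q]_0|\leq N\,n(F)$.
\item If $r(s)\geq1$ and $F\leq\kappa Q$ on $I_-$, then $-2\kappa[F,Q]_0\leq n(F)^2+\kappa^2N^2$.
\item If $r(s)\leq1$ and $N\,n(V_0)\leq[V_0,Q]_0$, then $[F,Q]_0\leq N\,n(F)$.
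\end{enumerate}
\end{proposition}

\begin{proof}
If $g\in\cN_b$ is positive, then $[g,U]_b=\int V_b\,(U-U(-\beta))\,g<0$. A positive multiple of $g$ may thus be written $U+h$ with $h\in\cN'$. We then set
$$Z=w^sh,\qquad G=F+Z\geq0,\qquad A=(-[Z,Z]_0)^{1/2}.$$
By \eqref{eq:N}, $|[Z,Q]_0|=|[H,h]_b|\leq NA$.

If $r=r(s)\geq1$, take for $g_-$ the positive eigenfunction of $K_s$. Then $G+(r-1)G_-\in\cN_0^\perp$. Testing against $Q$,
\begin{equation}\label{eq:test}
(r-1)\int_{I_-}|V_0|GQ=[F,Q]_0+[Z,Q]_0 .
\end{equation}
Applying \eqref{eq:neg} to $Z+(r-1)G_-$, and using $Z\geq-F$,
\begin{equation}\label{eq:A}
A^2\leq n(F)^2+2(r-1)\int_{I_-}|V_0|GF .
\end{equation}
When $r=1$, these two relations give (1). In general they give $A^2\leq n(F)^2+2\kappa([F,Q]_0+NA)$, and (2) follows since $2\kappa NA-A^2\leq\kappa^2N^2$.

For (3), we may assume $r(s)<1$. Take the positive function
$$g_-=(1-K_s)^{-1}\big(w^{-s}(R_0^*(V_0)_+-(V_0)_-)\big).$$
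After normalization, $F+Z+tV_0\in\cN_0^\perp$ for some $t>0$. Then $A\leq n(F)+t\,n(V_0)$ by \eqref{eq:neg}, and $[F,Q]_0+t[V_0,Q]_0\leq NA$.
\end{proof}

\subsection{Some explicit integrals}\label{sec:num}
Until the end of Section \ref{sec:B}, we take $b=1$, $\beta=1/3$ and $s\in\{s_0,s_1\}$, where $s_0=38/9$ and $s_1=4.24$. Then
$$w=1+\frac Y2,\qquad U=e^{-Y},\qquad V_1\,d\mu=\frac23(Y-1)\,dY,\qquad\cE(f)=2\int_0^\infty Y(\partial_Yf)^2dY.$$
The series $Q=\sum_{k\geq0}\gamma_kw^{-k}$, with $\gamma_0=1$, solves $\cL Q=\lambda V_0Q$ if the ratios $\rho_k=\gamma_k/\gamma_{k-1}$ satisfy
$$\rho_k=\frac{2\lambda}{k(k+1)+\frac43\lambda-(k+1)^2\rho_{k+1}}\quad(k\geq1)\qquad\text{and}\qquad\rho_1=\frac43\lambda.$$
For $\lambda\in[2.5985,2.5988]$, the first relation defines a convergent continued fraction, with $\rho_k>0$ for all $k$ and $\rho_k\leq6/k^2$ for $k\geq3$. The difference $\rho_1-\frac43\lambda$ changes sign on this interval. We thus get a positive mode, which is the first one. It satisfies $Q\geq1$ and $Q(-1/3)>5.4$.

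We shall need the integrals
\begin{align*}
[F_s,Q]_0&=\sum_k\gamma_k\int_0^\infty\Big(\frac83-\frac4{1+u}\Big)(1+u)^{s-2-k}e^{-2u}du,\\
H_m&:=\frac92\sum_k\gamma_k\int_0^\infty L_m\Big(\frac{9u}2\Big)(1+u)^{s-3-k}e^{-9u/2}du,\\
f_l&:=\sqrt{2l(l+1)(2l+1)}\int_0^\infty P_l\Big(\frac{u-1}{u+1}\Big)(1+u)^{s_0-2}e^{-2u}du,\\
\cE(F_s,F_{s'})&=2\int_0^\infty u(s-2-2u)(s'-2-2u)(1+u)^{s+s'-2}e^{-4u}du,
\end{align*}
where $P_l$ is the Legendre polynomial. They are linear combinations of the incomplete Gamma integrals $B_x(p)=\int_0^\infty(1+u)^pe^{-xu}du$. These satisfy $xB_x(p)=1+pB_x(p-1)$ and, for $\nu>0$,
$$B_x(-\nu)=\frac1{x+}\ \frac{\nu}{1+}\ \frac1{x+}\ \frac{\nu+1}{1+}\ \frac2{x+}\ \frac{\nu+2}{1+}\cdots.$$
Consecutive convergents of this classical continued fraction enclose its value, so the evaluations below can be checked in rational arithmetic. One finds
\begin{equation}\label{eq:margin}
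-0.0091<[F_{s_0},Q]_0<-0.0086,\qquad 0.023<[F_{s_1},Q]_0<0.025,
\end{equation}
and the following values, \emph{each within $0.002$}:
$$(\gamma_1,\ldots,\gamma_6)\approx(3.465,\ 3.434,\ 1.611,\ 0.441,\ 0.079,\ 0.010),$$
\begin{equation}\label{eq:Htab}
\begin{array}{c|ccccc}
s&H|_{Y=0}-H_0&H_1&H_2&H_3&H_4\\ \hline
s_0&0.617&0.305&0.196&0.067&0.027\\
s_1&0.586&0.280&0.193&0.066&0.026
\end{array}
\end{equation}
\begin{equation}\label{eq:Etab}
\cE(F_{s_0})-\sum_{l=1}^{11}f_l^2\approx0.021,\qquad\cE(F_{s_1}-F_{s_0})\approx0.004 .
\end{equation}
With the same accuracy, $(f_1,\ldots,f_{11})$ is the row $y_1$ below. The rows $y_2$ and $y_3$ are auxiliary vectors, and all three are extended by zero for $l\geq12$.
{\small
$$\begin{array}{c|rrrrrrrrrrr}
l&1&2&3&4&5&6&7&8&9&10&11\\ \hline
y_1&-.829&-2.394&.100&1.793&.895&-.502&-.829&-.318&.198&.321&.161\\
y_2&-.23&-.58&.69&1.42&.61&-.50&-.74&-.27&.20&.30&.15\\
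y_3&-.01&-.03&.01&.13&-.02&-.43&-.48&-.14&.19&.24&.11
\end{array}$$}

\subsection{The two residuals}

\begin{lemma}\label{lem:up}
For $s\in\{s_0,s_1\}$, inequality \eqref{eq:N} holds with $N=0.14$.
\end{lemma}

\begin{proof}
Integrals and derivatives are taken in $Y\in(0,\infty)$. By Lemma \ref{lem:wei}, we may assume that $h\in\cN'$ is a finite sum of modes. After rescaling $z$, we have $(Y-1)\partial_zh=(Yh')'$ and $h(z)=O(e^{9z})$. Set $a=9/4$ and expand
$$h(z)=e^{-aY}\sum_{m\geq0}c_m(z)L_m(aY),\qquad H=\sum_{m\geq0}H_mL_m(aY).$$
Every mode is orthogonal in $L^2(dY)$ to $Y-1$, and hence to $(Y-1)(Y^2-4Y)$, because $(Y(Y^2-4Y)')'=4(Y-1)$. These two conditions read
\begin{equation}\label{eq:constr}
c_1=-\tfrac54c_0,\qquad c_3=-\tfrac{25}{32}c_0-\tfrac34c_2 .
\end{equation}
Let $\tilde h=e^{aY/2}h$. Differentiating $e^{-a^2z}\int(Y-1)\tilde h(z)^2$ in $z$, we get
\begin{equation}\label{eq:D}
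D:=-\int(Y-1)e^{aY}h^2=2\int_{-\infty}^0e^{-a^2z}q(z)\,dz,
\end{equation}
where
$$q=\int Y\tilde h'^2+\frac{a^2}4(Y-2)\tilde h^2=\sum_{m\geq0}\Big(m-\frac58\Big)c_m^2\geq\frac{c_0^2+c_2^2}2+\sum_{m\geq4}\Big(m-\frac58\Big)c_m^2.$$
The last inequality follows from \eqref{eq:constr}. In the same way, using $(xL_m')'=-mL_{m-1}$ and the three-term recurrence,
\begin{equation}\label{eq:Hh}
\int(Y-1)Hh=\int_{-\infty}^0e^{a^2z}\sum_{m\geq0}d_mc_m(z)\,dz,
\end{equation}
where $d_m=(2m-\frac54)H_m-mH_{m-1}-2(m+1)H_{m+1}$. By \eqref{eq:constr}, the terms with $m\leq3$ add up to $\alpha_0c_0+\alpha_2c_2$, with
$$\alpha_0=-\tfrac{47}{16}H_1+\tfrac{235}{32}H_2-\tfrac{475}{128}H_3+\tfrac{25}4H_4,\qquad\alpha_2=-2H_1+5H_2-\tfrac{153}{16}H_3+6H_4 .$$
From \eqref{eq:Htab}, $|\alpha_0|\leq0.56$ and $|\alpha_2|\leq0.16$.

To bound the other terms, let $\sigma=s-3$. With $\Gamma$ denoting here Euler's function,
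$$\frac{d^2H}{dw^2}=\int_0^\infty e^{-tw}\,t^{1-\sigma}\sum_{k\geq0}\frac{\gamma_kt^k}{\Gamma(k-\sigma)}\,dt .$$
The sum is positive, since $\sigma(\sigma-1)-(\sigma-1)\gamma_1t+\gamma_2t^2>0$ and the terms with $k\geq3$ are positive. So, up to affine functions, $H$ is a positive mixture of the exponentials $e^{-tY/2}$, whose Laguerre coefficients are $2at^m/(t+2a)^{m+1}$. Therefore $H_2\geq H_3\geq\cdots\geq0$, and $|d_m|\leq(m+\frac{13}4)H_{m-1}$ for $m\geq4$.

Since $\sum H_m=H|_{Y=0}$, \eqref{eq:Htab} gives $\Sigma:=\sum_{m\geq4}H_m\leq0.057$. By monotonicity, $mH_m\leq4\Sigma$ for $m\geq4$. Thus
$$\sum_{m\geq4}\frac{d_m^2}{m-5/8}\leq16H_3^2+4\sum_{m\geq4}mH_m^2\leq16(H_3^2+\Sigma^2)\leq0.13 .$$
Altogether $(\sum d_mc_m)^2\leq(2\alpha_0^2+2\alpha_2^2+0.13)\,q\leq0.81\,q$. By \eqref{eq:D}, \eqref{eq:Hh} and the Cauchy--Schwarz inequality,
$$[H,h]_1^2\leq\frac49\cdot\frac{0.81}{6a^2}\,D .$$

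Finally, let $c_*=(3/2)^{2s-3}e^{-a}$, which lies in $(0.95,1)$. The concave function $(2s-3)\log w-aY-\log c_*$ is positive at $Y=0$ and vanishes at $Y=1$. Hence $(Y-1)w^{2s-3}\leq c_*(Y-1)e^{aY}$, and $-[w^sh,w^sh]_0\geq\frac23c_*D$. The result follows from $\frac23\cdot\frac{0.81}{6a^2c_*}<0.019<0.14^2$.
\end{proof}

\begin{lemma}\label{lem:down}
We have $n(F_{s_0})\leq0.045$, $n(F_{s_1})\leq0.1$ and $n(V_0)\leq1$.
\end{lemma}

\begin{proof}
The functions $\sqrt{(2l+1)/(2l(l+1))}\,P_l$, $l\geq1$, form an orthonormal basis for $\cE$ of $\cH_0$ modulo constants. We identify functions with their coordinates in $\ell^2$; those of $F_{s_0}$ are $f=(f_l)$. Eliminating the constant term by $[Q_j,1]_0=0$, we see that the orthonormal vectors $v_j=Q_j/\sqrt{\lambda_j}$ satisfy $Tv_j=-v_j/\lambda_j$, where $T$ is the symmetric tridiagonal matrix with
$$T_{11}=-\frac13,\qquad T_{ll}=\frac1{3l(l+1)}\ \ (l\geq2),\qquad T_{l,l+1}=\frac1{\sqrt{l(l+2)(2l+1)(2l+3)}}.$$
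Its absolute row sums are less than $1/2$, so
\begin{equation}\label{eq:nT}
n(x)^2=\sum_j\frac{\langle x,v_j\rangle^2}{\lambda_j}\leq\|x\|\,\|Tx\|\leq\frac12\|x\|^2 .
\end{equation}
If $x$ is supported in $\{l\geq12\}$, then $\|Tx\|\leq0.009\|x\|$. Splitting $f-y_1$ at $l=12$ and using \eqref{eq:Etab},
$$n(f-y_1)\leq0.002\sqrt{11/2}+\sqrt{0.009\times0.023}<0.02 .$$
Direct multiplication gives
$$\|(1-7.25\,T)y_1-y_2\|\leq0.02,\qquad\|(1-22\,T)y_2-y_3\|\leq0.02,\qquad\|(1-50\,T)y_3\|\leq0.32 .$$
For $t>0$ we have $\langle x,v_j\rangle=\langle(1-tT)x,v_j\rangle/(1+t/\lambda_j)$. We use this three times, together with $\sqrt\lambda\prod_i(1+t_i/\lambda)\geq2(\sum_it_i)^{1/2}$ and Bessel's inequality:
$$n(y_1)\leq\frac{0.02}{2\sqrt{7.25}}+\frac{0.02}{2\sqrt{29.25}}+\frac{0.32}{2\sqrt{79.25}}<0.024 .$$
This proves the first bound. By \eqref{eq:nT} and \eqref{eq:Etab}, $n(F_{s_1}-F_{s_0})\leq\sqrt{0.003}<0.055$, which gives the second. The third follows from \eqref{eq:nT} and $\cE(V_0)=4/3$.
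\end{proof}

\subsection{Proof of Theorem \ref{theo:B}}\label{sec:B}
On $I_-$, the function $F_{s_0}$ increases and $Q$ decreases. Since $F_{s_0}(-1/3)=(3/2)^{s_0}/e<2.04$, we may take $\kappa=0.38$. If $r(s_0)\geq1$, then Proposition \ref{prop:comp}(2), \eqref{eq:margin} and Lemmas \ref{lem:up} and \ref{lem:down} give
$$0.0065<-2\kappa[F_{s_0},Q]_0\leq0.045^2+(0.38\times0.14)^2<0.0049,$$
which is absurd. Next, $[V_0,Q]_0\geq\int V_0^2=8/9>N\,n(V_0)$. If $r(s_1)\leq1$, then Proposition \ref{prop:comp}(3) gives
$$0.023<[F_{s_1},Q]_0\leq0.14\times0.1,$$
which is also absurd. Hence $r(s_0)<1<r(s_1)$. \qed

\subsection{Proof of Theorem \ref{theo:C}}
Here $s$ is the index. Constants do not depend on $\beta\to0$, and expansions of functions hold in $C^1[-1,1]$.

By analytic perturbation, the ground state of $-\cL+\lambda\mu$ is $1-\lambda\mu/2+O(\lambda^2)$, with eigenvalue $-\lambda^2/6+O(\lambda^4)$. Hence $\lambda_1=6\beta+O(\beta^3)$ and $Q=1-3\beta\mu+O(\beta^2)$, and $-[Q,Q]_0=\cE(Q)/\lambda_1\sim2\beta$. The same computation in the variable $\mu_u$ gives $U=1-3\beta_u\mu+O(\beta^2)$.

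Let $x=(s-3)b$ and $\varepsilon=|x-3\beta|+\beta^2$. Both are $O(\beta)$ by \eqref{eq:apriori}. Since $b=\beta_u-\beta+O(\beta^3)$, we may multiply $U$ and $Q$ by constants $1+O(\beta)$ so that
$$F=1+O(\varepsilon)\qquad\text{and}\qquad H=1+O(\varepsilon).$$

On either side of the shock, a combination $h$ of modes other than the first is orthogonal, for the corresponding bracket, to $1$ and to the first mode. Subtracting these two relations and dividing by $\beta$, we get $\int\mu^2h\,d\mu=O(\beta)|h|_2$. By Poincar\'e's inequality, $|h|_2^2\leq C\cE(h)$. In particular $\lambda_j\geq1/C$ for $j\geq2$. As $[\cdot,Q_j]=-\cE(\cdot,Q_j)/\lambda_j$, Bessel's inequality gives
$$n(F)^2\leq C\varepsilon^2+C\beta^{-1}[F,Q]_0^2\qquad\text{and}\qquad[H,h]_b^2\leq-C\varepsilon^2[h,h]_b\quad(h\in\cN').$$
Moreover, \eqref{eq:energy} with $\chi=w^{s-3/2}=1+O(\beta)$ shows that $-[w^sh,w^sh]_0\geq-\frac12[h,h]_b$ on $\cN'$ for small $\beta$. So \eqref{eq:N} holds with $N=C\varepsilon$. Since $\varepsilon/\sqrt\beta\to0$, Proposition \ref{prop:comp}(1) yields $[F,Q]_0=O(\varepsilon^2)$.

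Now let $W=V_0w^{3-s}$. Then $\int WF=\int V_bU=0$, $\int WH=\int V_0Q=0$ and $\int WFH=[F,Q]_0$. Therefore
$$\int W=\int W(F-1)(H-1)-[F,Q]_0=O(\varepsilon^2).$$
Expanding $(\mu+\beta)(1-b\mu)^{s-3}$ by the binomial series, this reads
$$\beta-\frac x3+\frac{\beta x(x-b)}6-\frac{x(x-b)(x-2b)}{30}=O(\varepsilon^2).$$
It implies first that $x-3\beta=O(\beta^3)$, so that $\varepsilon=O(\beta^2)$, and then that
$$x=3\beta+\tfrac35\beta(3\beta-b)(\beta+b)+O(\beta^4)=3\beta+\tfrac35\beta\beta_u(4\beta-\beta_u)+O(\beta^4).$$
We conclude that
$$(s-3)(\beta_u-\beta)=x(1-\beta\beta_u)=3\beta-\tfrac35\beta\beta_u(\beta+\beta_u)+O(\beta^4),$$
which is the announced expansion. \qed

\subsection{Proof of Corollary \ref{cor:D}}
The first assertion follows from Theorem \ref{theo:B} and the continuity in Theorem \ref{theo:A}. For the second, Theorem \ref{theo:C} and \eqref{eq:KW} give
$$s_{\rm KW}-s=\frac{\beta_d\,(3\beta_u^2-7\beta_u\beta_d+5\beta_d^2)}{5(\beta_u-\beta_d)}+O(\beta_d^3),$$
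and the quadratic form in the numerator is positive definite. \qed

\end{document}
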